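\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,textwidth=6.5in,top=25mm,bottom=25mm]{geometry}
\usepackage{amsmath,amssymb,array}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\EW}{\mathcal{E}^{\{\mathbf{W}\}}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dd}{\mathrm{d}}

\title[A short proof of quasianalytic rigidity]
{A short proof of quasianalytic rigidity in the anisotropic Calder\'on problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen, Jiang, Liu, and Tao proved that the Dirichlet-to-Neumann map determines a quasianalytic metric on a compact manifold of dimension $n\ge3$, up to a diffeomorphism fixing the boundary.
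We give a short proof in which the isometry is continued directly, from one geodesic ball to the next, by the exponential map.
Harmonic functions serve only to keep the continuation single valued and away from the boundary, and for this their smoothness suffices.
The argument needs no Denjoy--Carleman elliptic regularity, Runge approximation, harmonic coordinates, or recovery of the metric from harmonic functions.
It removes the moderate growth assumption on the weight and also applies to partial data, where it gives a quasianalytic isometry up to the inaccessible boundary.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $(M,g)$ be a compact connected smooth Riemannian manifold of dimension $n\ge3$, with nonempty boundary, interior $M^\circ$, and outward unit normal $\nu_g$.
Each $f\in C^\infty(\partial M)$ has a harmonic extension $u_g^f\in C^\infty(M)$, and the Dirichlet-to-Neumann (DtN) map $\Lambda_g$ records its normal derivative:
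\[
  \Delta_gu_g^f=0,
  \qquad u_g^f|_{\partial M}=f,
  \qquad \Lambda_gf=\partial_{\nu_g}u_g^f|_{\partial M}.
\]
If $\Gamma\subset\partial M$ is nonempty and relatively open, we extend elements of $C_c^\infty(\Gamma)$ by zero and write $\Lambda_g^\Gamma f=(\Lambda_gf)|_\Gamma$ for $f\in C_c^\infty(\Gamma)$.
The anisotropic form of Calder\'on's problem~\cite{Cal} asks whether $\Lambda_g$, or $\Lambda_g^\Gamma$, determines $g$ up to a diffeomorphism that fixes the measured part of the boundary.

For real-analytic metrics the first answer is due to Lee and Uhlmann~\cite{LeeU}.
They recovered the Taylor series of the metric at the boundary and continued the resulting local isometry along paths, in the manner of Myers~\cite{Mye}.
They needed a convexity or extension hypothesis for the continuation to exist, and a topological hypothesis for it to be single valued.
Lassas and Uhlmann~\cite{LU} removed both by continuing the Green functions analytically and using them to identify points.
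Later proofs embed the manifold in a function space, either by Green functions (Lassas, Taylor, and Uhlmann~\cite{LTU}) or by the Poisson embedding $x\mapsto(f\mapsto u_g^f(x))$ (Lassas, Liimatainen, and Salo~\cite{LLS}).

Chen, Jiang, Liu, and Tao~\cite[Theorem~1.1]{CJLT} extended the uniqueness theorem to quasianalytic Denjoy--Carleman classes by the method of~\cite{LLS}.
They use microlocal elliptic regularity to show that harmonic functions are quasianalytic, and Runge approximation to build coordinates from global harmonic functions.
In these coordinates they continue a correspondence between points.
A rigidity theorem for harmonic morphisms then shows that the correspondence is an isometry.

Uniqueness has since been obtained for all smooth metrics in a preprint of OpenAI~\cite{OAI}, whose argument was simplified and extended by C\^arstea, Feizmohammadi, Krupchyk, and Uhlmann~\cite{CFKU}.
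These results imply the quasianalytic ones, but their proofs require the continuation of a mixed Green kernel in two variables and uniform estimates near the diagonal.
We make no use of them.

In this paper we return to the direct approach of Lee and Uhlmann and show that it gives the quasianalytic theorem in about a page.
We consider only those local isometries that also match the harmonic extensions of equal boundary values.
Two such maps cannot disagree at a point, and they cannot approach the boundary over an interior point, because harmonic functions separate points.
Each of them extends over a geodesic ball by an explicit formula.
On that ball, quasianalyticity shows that the extension is a local isometry, and ordinary unique continuation \emph{then} shows that it matches the harmonic functions.
Because the steps are taken in this order, quasianalyticity is never needed for a solution of a partial differential equation.

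The individual ideas are known, and our contribution is this way of combining them.
Extension of analytic isometries in normal coordinates is classical~\cite{Mye}, and its use in the Calder\'on problem goes back to~\cite{LeeU,LU}, which are the closest in method.
The identification of points by Green or harmonic functions comes from~\cite{LU,LTU,LLS}.
The collar step and the compactness argument that excludes a limit on the boundary follow~\cite{LLS,CJLT}.

\subsection{Main results}\label{subsec:main-results}

We begin with the regularity class.

\begin{definition}\label{def:weight}
Let $\mathbf W=(W_k)_{k\ge0}$ be a positive sequence, and put $m_k=W_k/k!$.
We call $\mathbf W$ a \emph{quasianalytic weight} if
\begin{equation}\label{eq:weight}
  m_0=m_1=1,
  \qquad m_k^2\le m_{k-1}m_{k+1}\quad(k\ge1),
  \qquad \sup_{k\ge1}\Bigl(\frac{m_{k+1}}{m_k}\Bigr)^{1/k}<\infty,
\end{equation}
and
\begin{equation}\label{eq:dc}
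  \sum_{k\ge1}\frac{W_{k-1}}{W_k}=\infty.
\end{equation}
\end{definition}

\begin{definition}\label{def:class}
A smooth function $a$ on an open subset of $\mathbb R^d$ is \emph{of class $\EW$} if on each compact subset it satisfies $|\partial^\alpha a|\le CR^{|\alpha|}W_{|\alpha|}$ for all $\alpha$, with $C$ and $R$ independent of $\alpha$.
On a relatively open subset of a closed half-space, we require local extensions of this class across the bounding hyperplane.
Manifolds, maps, and tensor fields of class $\EW$ are defined through charts.
For a diffeomorphism of class $\EW$, the inverse is also required to be of this class.
\end{definition}

\begin{theorem}\label{thm:full}
Let $\mathbf W$ be a quasianalytic weight.
Let $g_1,g_2$ be Riemannian metrics of class $\EW$ on a compact connected $\EW$ manifold $M$ of dimension $n\ge3$ with nonempty boundary.
If $\Lambda_{g_1}=\Lambda_{g_2}$, then there is an $\EW$ diffeomorphism $F:M\to M$ with
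\[
  F|_{\partial M}=\Id,\qquad F^*g_2=g_1.
\]
\end{theorem}

One further paragraph of proof gives the result for partial data.

\begin{theorem}\label{thm:partial}
Let $\mathbf W$, $M$, $g_1$, and $g_2$ be as in Theorem~\ref{thm:full}, and let $\Gamma\subset\partial M$ be nonempty and relatively open.
If $\Lambda_{g_1}^\Gamma=\Lambda_{g_2}^\Gamma$, then there is an $\EW$ diffeomorphism $F:M\to M$ with
\[
  F|_\Gamma=\Id,\qquad F^*g_2=g_1.
\]
\end{theorem}

\begin{remark}
Conditions \eqref{eq:weight} and \eqref{eq:dc} are (A1) and (A4) of~\cite{CJLT}.
That paper also assumes (A2), namely $m_k^{1/k}\to\infty$, and the moderate growth condition (A3), which is used there for elliptic regularity.
We need neither, so Theorem~\ref{thm:full} contains \cite[Theorem~1.1]{CJLT} as well as the real-analytic case $W_k=k!$.
Theorem~\ref{thm:partial} contains \cite[Corollary~1.2]{CJLT}, where $F$ is extended to $\partial M\setminus\Gamma$ only as an isometry of metric spaces.
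The results of~\cite{CJLT} under product, symmetry, or ordering hypotheses are not considered here.
\end{remark}

\subsection{Summary and organization}\label{subsec:summary}

Table~\ref{tab:comparison} compares the two proofs after their common first step, which produces an isometry near the boundary.
Every analytic input on the right, apart from the Dirichlet Green function, is also used in~\cite{CJLT}.

\begin{table}[!htbp]
\centering
\small
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{
|>{\raggedright\arraybackslash}p{0.23\textwidth}
|>{\raggedright\arraybackslash}p{0.37\textwidth}
|>{\raggedright\arraybackslash}p{0.30\textwidth}|}
\hline
\textbf{Step} & \textbf{Proof in~\cite{CJLT}} & \textbf{Proof below}\\
\hline
Separating points & Runge approximation & Pole of the Green function\\
\hline
Extending the map & Poisson embedding, harmonic coordinates, and a nondegeneracy argument at limit points & Formula~\eqref{eq:extension}\\
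\hline
Matching harmonic functions & Denjoy--Carleman elliptic regularity and the identity principle & Smooth unique continuation\\
\hline
Matching the metrics & Rigidity of harmonic morphisms & Identity principle\\
\hline
\end{tabular}
\medskip
\caption{The passage from the collar to the whole manifold.}
\label{tab:comparison}
\end{table}

Section~\ref{sec:preliminaries} states the classical results that we use and proves the separation of points.
Section~\ref{sec:proof} contains the continuation argument and the proofs of both theorems.

\section{Quasianalytic calculus and harmonic functions}\label{sec:preliminaries}

From now on $\mathbf W$, $M$, $g_1$, and $g_2$ satisfy the regularity assumptions of Theorem~\ref{thm:full}, and $\Gamma\subset\partial M$ is nonempty and relatively open.
We abbreviate $u_j^f=u_{g_j}^f$.

\subsection{Normal coordinates and boundary determination}

We use two standard properties of the class $\EW$.

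\begin{itemize}
\item[(C)] \emph{Calculus}~\cite{Kom1,Kom2}; see also~\cite[Section~2]{Fur}.
The class contains the real-analytic functions and is stable under sums, products, differentiation, and composition.
It contains the local inverse of any $\EW$ map with invertible differential.
The flow of an $\EW$ vector field is of class $\EW$ jointly in time and in the initial point.

\item[(I)] \emph{Identity principle} (the Denjoy--Carleman theorem; see~\cite[Theorem~2]{Thi}).
An $\EW$ function on a connected open subset of $\mathbb R^d$ is zero if its Taylor series at one point is zero.
Hence an $\EW$ tensor field on a connected manifold is zero if it vanishes on a nonempty open set.
\end{itemize}

Some references assume $m_k^{1/k}\to\infty$.
This is no restriction, since $m_k^{1/k}$ is nondecreasing by \eqref{eq:weight}, and if it is bounded then $\EW$ is the real-analytic class.

Let $\rho_j$ be the $g_j$-distance to $\partial M$.
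Fix $\varepsilon>0$ so small that, for $j=1,2$, the boundary normal map
\[
  \Phi_j:\partial M\times[0,\varepsilon)\longrightarrow\{\rho_j<\varepsilon\},
  \qquad \Phi_j(y,t)=\exp_y^{g_j}\bigl(-t\nu_{g_j}(y)\bigr),
\]
is a smooth diffeomorphism.
Then
\begin{equation}\label{eq:normal-form}
  \rho_j\circ\Phi_j=t,
  \qquad \Phi_j^*g_j=\dd t^2+h_j(t,y).
\end{equation}
By (C), the Christoffel symbols and the unit normal of $g_j$ are of class $\EW$, and so is its geodesic flow.
Near $\partial M$ we apply this to an extension of the coefficients of $g_j$ in a boundary chart.
It follows that $\Phi_j$ is an $\EW$ diffeomorphism up to $t=0$.
In the same way, for $p\in M^\circ$ the map $\exp_p^{g_j}$ of $(M^\circ,g_j)$ and its local inverses are of class $\EW$.

The next result holds for all smooth metrics.

\begin{itemize}
\item[(B)] \emph{Boundary determination}~\cite[Section~1]{LeeU}.
For $n\ge3$, the full symbol of the pseudodifferential operator $\Lambda_{g_j}$ over an open subset of $\partial M$ determines every $\partial_t^kh_j(0,\cdot)$ on that subset.
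In particular, $\Lambda_{g_1}^\Gamma=\Lambda_{g_2}^\Gamma$ implies
\[
  \partial_t^kh_1(0,y)=\partial_t^kh_2(0,y)
  \qquad(y\in\Gamma,\ k\ge0).
\]
\end{itemize}

\subsection{Unique continuation and separation of points}

This subsection also requires only smoothness of the metric.

\begin{itemize}
\item[(U)] \emph{Unique continuation}~\cite{Aro}; see also~\cite[Section~3.3]{Isa}.
Let $w$ be a smooth harmonic function on a connected smooth Riemannian manifold, possibly with boundary.
If $w$ vanishes on a nonempty open set, or if $w$ and its normal derivative vanish on a nonempty open part of the boundary, then $w=0$.
\end{itemize}

Recall that for a smooth metric $g$ on $M$ and $x\in M^\circ$, the Dirichlet Green function $G_x$ is smooth and harmonic on $M\setminus\{x\}$, vanishes on $\partial M$, is unbounded near $x$, and satisfies
\begin{equation}\label{eq:poisson}
  u_g^f(x)=-\int_{\partial M}f\,\partial_{\nu_g}G_x\,\dd S_g;
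\end{equation}
see~\cite[Chapter~4]{Aub}.
The following lemma is known.
It is obtained from Runge approximation in~\cite[Section~2]{LLS}, and the Green function argument below is indicated in the introduction of that paper.

\begin{lemma}\label{lem:separation}
Let $g$ be a smooth metric on $M$, and let $x\in M^\circ$ and $x'\in M$.
If $u_g^f(x)=u_g^f(x')$ for all $f\in C_c^\infty(\Gamma)$, then $x=x'$.
\end{lemma}

\begin{proof}
If $x'\in\partial M$, take a nonzero $f\ge0$ in $C_c^\infty(\Gamma)$ with $f(x')=0$.
Then $u_g^f(x)>0=u_g^f(x')$ by the strong maximum principle, contrary to the hypothesis.
So $x'\in M^\circ$.

The function $w=G_x-G_{x'}$ is harmonic on the connected manifold $M\setminus\{x,x'\}$ and vanishes on $\partial M$.
By \eqref{eq:poisson} and the hypothesis, $\partial_{\nu_g}w=0$ on $\Gamma$.
Hence $w=0$ by (U).
If $x\ne x'$, however, $w$ is unbounded near $x$.
\end{proof}

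\section{Quasianalytic uniqueness by continuation of isometries}\label{sec:proof}

Throughout this section we assume $\Lambda_{g_1}^\Gamma=\Lambda_{g_2}^\Gamma$; full data correspond to $\Gamma=\partial M$.
Subsection~\ref{subsec:continuation} constructs an isometry of the interior.
Subsections~\ref{subsec:full} and~\ref{subsec:partial} extend it to the boundary.

\subsection{Continuation through geodesic balls}\label{subsec:continuation}

\begin{definition}\label{def:match}
A \emph{match} is an $\EW$ map $\varphi:U\to M^\circ$, defined on an open set $U\subset M^\circ$, such that on $U$
\begin{equation}\label{eq:match}
  \varphi^*g_2=g_1
  \qquad\text{and}\qquad
  u_2^f\circ\varphi=u_1^f\quad\text{for all }f\in C_c^\infty(\Gamma).
\end{equation}
\end{definition}

The boundary data provide a first match.

\begin{lemma}\label{lem:collar}
The restriction of $\Phi_2\circ\Phi_1^{-1}$ to $\Phi_1(\Gamma\times(0,\varepsilon))$ is a match.
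\end{lemma}

\begin{proof}
Fix $y\in\Gamma$.
Each component of $h_1(t,y)-h_2(t,y)$ extends to an $\EW$ function of $t$ on some interval $(-\delta,\varepsilon)$.
Its Taylor series at $t=0$ is zero by (B), so it vanishes by (I).
Thus $\Phi_1^*g_1=\Phi_2^*g_2$ on $\Gamma\times[0,\varepsilon)$.

For $f\in C_c^\infty(\Gamma)$, the function $w=u_1^f\circ\Phi_1-u_2^f\circ\Phi_2$ is harmonic for this common metric.
On $\Gamma\times\{0\}$ we have $w=f-f=0$ and $\partial_tw=\Lambda_{g_2}^\Gamma f-\Lambda_{g_1}^\Gamma f=0$.
Applying (U) on each component of $\Gamma\times[0,\varepsilon)$ gives $w=0$.
\end{proof}

The next proposition is the whole global argument.

\begin{proposition}\label{prop:interior}
There is an $\EW$ diffeomorphism $F:M^\circ\to M^\circ$ such that $F^*g_2=g_1$ and
\begin{equation}\label{eq:collar}
  F\circ\Phi_1=\Phi_2\qquad\text{on }\Gamma\times(0,\varepsilon).
\end{equation}
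\end{proposition}

\begin{proof}
\emph{Step 1: all matches glue.}
If two matches $\varphi$ and $\varphi'$ are defined at $x$, then
\[
  u_2^f(\varphi(x))=u_1^f(x)=u_2^f(\varphi'(x))
  \qquad\text{for all }f\in C_c^\infty(\Gamma),
\]
so $\varphi(x)=\varphi'(x)$ by Lemma~\ref{lem:separation}.
The union of all matches is therefore a match $F:\Omega\to M^\circ$.
By Lemma~\ref{lem:collar}, the open set $\Omega$ is nonempty and \eqref{eq:collar} holds.

\smallskip
\emph{Step 2: $\Omega=M^\circ$.}
As $M^\circ$ is connected, it suffices to show that $\Omega$ is closed in $M^\circ$.
Let $p_k\in\Omega$ converge to $x\in M^\circ$.
Since $M$ is compact, we may assume that $F(p_k)\to x'\in M$.
Then $u_1^f(x)=u_2^f(x')$ for all $f\in C_c^\infty(\Gamma)$.
If $x'$ were on $\partial M$, the right side would equal $f(x')=u_1^f(x')$, contradicting Lemma~\ref{lem:separation}.
So $x'\in M^\circ$.

Both limits are interior points.
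Hence there is $r>0$ which, for all large $k$, is smaller than the injectivity radii of $(M^\circ,g_1)$ at $p_k$ and of $(M^\circ,g_2)$ at $F(p_k)$.
Fix $p=p_k$ with $k$ so large that, in addition, $x$ lies in the open $g_1$-geodesic ball $B\subset M^\circ$ with center $p$ and radius $r$.
Since $\dd F_p$ is a linear isometry, we can define
\begin{equation}\label{eq:extension}
  \varphi=\exp^{g_2}_{F(p)}\circ\,\dd F_p\circ\bigl(\exp^{g_1}_p\bigr)^{-1}:B\longrightarrow M^\circ.
\end{equation}
This map is of class $\EW$.
It equals $F$ near $p$, because the local isometry $F$ takes geodesics to geodesics.

The $\EW$ tensor field $\varphi^*g_2-g_1$ thus vanishes near $p$, and by (I) it vanishes on $B$.
So $\varphi$ is a local isometry on all of $B$.
Consequently $u_2^f\circ\varphi-u_1^f$ is $g_1$-harmonic on $B$ for each $f\in C_c^\infty(\Gamma)$.
This function also vanishes near $p$, and by (U) it vanishes on $B$.
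Therefore $\varphi$ is a match, and $x\in B\subset\Omega$.

\smallskip
\emph{Step 3: $F$ is invertible.}
Exchanging $g_1$ and $g_2$ gives an $\EW$ map $H:M^\circ\to M^\circ$ with $u_1^f\circ H=u_2^f$ for all $f\in C_c^\infty(\Gamma)$.
Then $u_1^f\circ H\circ F=u_1^f$ and $u_2^f\circ F\circ H=u_2^f$.
By Lemma~\ref{lem:separation}, $H\circ F=F\circ H=\Id$.
\end{proof}

\subsection{Full boundary data}\label{subsec:full}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Apply Proposition~\ref{prop:interior} with $\Gamma=\partial M$.
By \eqref{eq:collar}, $F$ agrees on $\{0<\rho_1<\varepsilon\}$ with $\Phi_2\circ\Phi_1^{-1}$.
The latter is an $\EW$ diffeomorphism between neighborhoods of $\partial M$ and is the identity on $\partial M$.
Setting $F|_{\partial M}=\Id$ therefore gives an $\EW$ diffeomorphism of $M$, and $F^*g_2=g_1$ holds up to the boundary by continuity.
\end{proof}

\subsection{Partial boundary data}\label{subsec:partial}

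\begin{proof}[Proof of Theorem~\ref{thm:partial}]
Let $F$ be the isometry of Proposition~\ref{prop:interior}.
For $x\in M^\circ$, the number $\rho_j(x)$ is the largest $r$ such that every unit speed geodesic of $(M^\circ,g_j)$ starting at $x$ is defined on $[0,r)$.
Indeed, a geodesic shorter than $\rho_j(x)$ stays in a compact subset of $M^\circ$, while a shortest path to $\partial M$ is a geodesic that leaves $M^\circ$ at time $\rho_j(x)$.
This description involves only $(M^\circ,g_j)$, so $\rho_2\circ F=\rho_1$.

By \eqref{eq:normal-form}, the map $\Psi=\Phi_2^{-1}\circ F\circ\Phi_1$ is then an $\EW$ diffeomorphism of $\partial M\times(0,\varepsilon)$ that preserves $t$ and pulls $\dd t^2+h_2$ back to $\dd t^2+h_1$.
It therefore preserves the gradient of $t$, which is $\partial_t$ for both metrics.
Hence
\[
  \Psi(y,t)=(\psi(y),t)
\]
with $\psi$ independent of $t$.
Restriction to $t=\varepsilon/2$ shows that $\psi$ is an $\EW$ diffeomorphism of $\partial M$, and \eqref{eq:collar} gives $\psi|_\Gamma=\Id$.
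Thus $\Phi_2\circ(\psi\times\Id)\circ\Phi_1^{-1}$ extends $F$ to an $\EW$ diffeomorphism of $M$ that fixes $\Gamma$ pointwise.
Again $F^*g_2=g_1$ on $M$ by continuity.
\end{proof}

\end{document}
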